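\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}
\title[Prime decompositions of spatial closed surfaces]{Prime decompositions and their uniqueness\\for non-split closed surfaces in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two prime decompositions of a non-split closed surface in the 3-sphere are related by moves, each of which changes one prime factor with the help of unknotted tori.
In particular, a prime decomposition containing no unknotted torus is unique, in every genus.
For connected surfaces, and also for handlebody-knots, we show that uniqueness holds unconditionally exactly up to genus 3, and that the number of prime factors is an invariant exactly up to genus 4.
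\end{abstract}

\maketitle

\section{Introduction}\label{SEC:introduction}
A classification in low-dimensional topology usually starts with a unique factorization theorem, such as those for knots~\cite{schubert} and for 3-manifolds~\cite{milnor}.
A closed surface in $S^3$ can also be factorized, along spheres that meet it in one circle.
This includes the factorization of a handlebody-knot, that is, a handlebody embedded in $S^3$.
In 1970, Tsukui~\cite{tsukui1970} proved that prime decompositions exist and that they are unique in genus 2, and he left the general case as an open problem.
The unknotted torus $T$ is known to cause trouble, since it cannot always be cancelled from a sum of surfaces~\cite{motto}.
In this paper, we determine how two prime decompositions of one surface can differ, and we prove that $T$ is the only source of non-uniqueness.
\par
Our plan resembles that of Matsuzaki's Reidemeister theorem for spatial surfaces~\cite{matsuzaki}.
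There, a surface is cut along an auxiliary system of arcs, any two systems are joined by local moves (the IH-moves of the dual spines), and the effect of each move is followed.
We do the same with systems of spheres, whose moves are treated in Section~\ref{SEC:spheres}.
In Section~\ref{SEC:decomposition}, we define an exchange move, which involves only one prime factor other than $T$, and we state that exchange moves connect all prime decompositions of a non-split surface (Theorem~\ref{THM:main}).
Hence a prime decomposition without $T$ is unique, and a sum of surfaces without a summand $T$ has no summand $T$ (Theorem~\ref{THM:unique}).
These results cover all handlebody-knots and non-split handlebody-links.
For connected surfaces we also obtain uniqueness in genus at most 3, and invariance of the number of factors in genus at most 4 (Theorem~\ref{THM:low_genus}).
Section~\ref{SEC:proof} contains the proofs.
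\par
In Section~\ref{SEC:examples}, we show that both genus bounds are sharp, already for handlebody-knots.
There is a handlebody-knot of genus 4 with two prime decompositions (Theorem~\ref{THM:genus_four}).
For every $m\ge3$, there is one of genus $2m-1$ that is both a sum of two primes and a sum of $m$ primes (Theorem~\ref{THM:length}).
\par
We recall the earlier work.
Suzuki studied sums of handlebody-knots, as neighborhood classes of graphs, in~\cite{suzuki1970}.
He proved in~\cite{suzuki1975} that the prime factors of a connected surface are unique up to stable equivalence, that is, after adding unspecified numbers of unknotted tori.
Motto extended this to many other 3-manifolds in~\cite{motto}, and found inequivalent surfaces of the same genus in $S^3$ that are stably equivalent.
Thus a stable class does not determine a factor, and Theorems~\ref{THM:main} and \ref{THM:unique} supply the missing unstable statement.
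For handlebody-knots of genus at least 3, uniqueness is recorded as unknown by Ishii, Kishimoto and Ozawa in~\cite{IKO}.
That paper and \cite{BPW} prove uniqueness theorems for spheres meeting a handlebody-knot in two or three disks.
For Heegaard splittings of closed 3-manifolds, the analogue of Theorem~\ref{THM:unique} consists of the Gordon conjecture, proved by Bachman~\cite{bachman} and by Qiu and Scharlemann~\cite{QS}, together with Bachman's uniqueness theorem~\cite{bachman}.
\par
The idea of viewing a surface as a Heegaard surface of a maximal submanifold is that of Motto's maximal triads.
Our deepest tools are Scharlemann's strong Haken theorem~\cite{scharlemann} and its uniqueness version by Freedman and Scharlemann~\cite{FS}.
We claim no priority for the mere failure of uniqueness.
Theorem~\ref{THM:genus_four} may overlap with Motto's examples, and it is included to locate the exact threshold.

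\section{An elementary move for sphere systems in a submanifold of $S^3$}\label{SEC:spheres}
We work in the smooth category and round corners without comment.
The symbols $\cl(Z)$, $\nu(Z)$ and $|Z|$ stand for the closure, a regular neighborhood and the number of components of $Z$.
A compact 3-manifold, possibly disconnected, is {\it irreducible} if every sphere in it bounds a ball.
It is {\it $\partial$-irreducible} if its boundary is incompressible.
\par
In this section, $M$ is a compact 3-dimensional submanifold of $S^3$, possibly disconnected, such that no component of $\partial M$ is a sphere.
A {\it sphere system} in $M$ is a finite, possibly empty, disjoint union $E$ of spheres in $\Int M$.
A sphere is {\it essential} if it bounds no ball in $M$.
We write $E^*$ for the union of the essential spheres of $E$, and call $E$ {\it essential} if $E=E^*$.
Let $M_E$ be the manifold obtained by cutting $M$ along $E$ and capping off the new boundary spheres with balls.

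\begin{Def}
A sphere system $E$ is {\it complete} if $M_E$ is irreducible.
Two complete essential sphere systems are related by an {\it elementary move} if one contains the other.
\end{Def}

\begin{thm}\label{THM:spheres}
Any two complete essential sphere systems in $M$ are joined by a finite sequence of isotopies and elementary moves.
\end{thm}

\begin{rmk}
A sphere system in $S^3$ has a dual tree.
Deleting a sphere contracts an edge, and adding a sphere expands a vertex.
An IH-move is a contraction followed by an expansion, and Theorem~\ref{THM:spheres} plays the part of \cite[Theorem~2.1]{matsuzaki}.
The surgery used in its proof is classical (cf.~\cite{milnor}).
\end{rmk}

\begin{lemma}\label{LEM:complete}
Let $E$ be a complete sphere system.
\begin{enumerate}
\item Every sphere system containing $E$ is complete.
\item If $\sigma$ is a sphere of $E$ and a component of $M_E$ adjacent to $\sigma$ is a 3-sphere, then $E\setminus\sigma$ is complete.
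\item The system $E^*$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the new spheres bound balls in $M_E$, so cutting along them only adds copies of $S^3$.
In (2), the two components of $M_E$ adjacent to $\sigma$ are distinct because $\sigma$ separates $S^3$, and deleting $\sigma$ replaces them by their connected sum.
For (3), if $E\ne E^*$, then some sphere of $E$ bounds a ball in $M$ whose interior misses $E$.
We delete it by (2) and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:spheres}]
Make the two systems $E$ and $E'$ transverse, and use induction on $|E\cap E'|$.
If they are disjoint, both are related to $E\cup E'$ by an elementary move.
\par
Otherwise, take a disk $\delta\subset E'$ with $\delta\cap E=\partial\delta$, and let $\sigma$ be the sphere of $E$ containing $\partial\delta$.
A thin regular neighborhood of $\sigma\cup\delta$, taken on the side of $\sigma$ containing $\delta$, is a 3-sphere with three holes.
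Write its boundary as $\sigma\sqcup\sigma_1\sqcup\sigma_2$.
Then $|(\sigma_1\cup\sigma_2)\cap E'|=|\sigma\cap E'|-1$.
Put $E_1=E\cup\sigma_1\cup\sigma_2$ and $E_2=E_1\setminus\sigma$.
By Lemma~\ref{LEM:complete}, the systems $E_1$, $E_2$, $E_1^*$ and $E_2^*$ are complete.
Since $E\subset E_1^*\supset E_2^*$ and $|E_2^*\cap E'|<|E\cap E'|$, the induction hypothesis applies.
\end{proof}

\section{A prime decomposition of a spatial closed surface}\label{SEC:decomposition}
Let $S$ be a non-empty closed oriented surface embedded in $S^3$.
A {\it side} of $S$ is the closure of a component of $S^3\setminus S$.
We call $S$ {\it non-split} if all its sides are irreducible, which is automatic when $S$ is connected.
From now on, a {\it spatial surface} means a non-split closed oriented surface in $S^3$.
We write $S\cong S'$ if $S$ and $S'$ are ambient isotopic as oriented surfaces.
Equivalently, an orientation-preserving diffeomorphism of $S^3$ carries one oriented surface to the other.
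Let $g(S)$ be the sum of the genera of the components of $S$.
An irreducible side with a sphere in its boundary is a ball, so $g(S)=0$ only when $S$ is a single sphere.
\par
A {\it decomposing sphere} for $S$ is a sphere meeting $S$ transversally in exactly one circle.
A {\it decomposing system} is a finite disjoint union $E$ of decomposing spheres.
A {\it region} of $E$ is the closure $R$ of a component of $S^3\setminus E$.
Capping off the pair $(R,R\cap S)$ with standard ball-disk pairs gives a surface $S_R$ in a 3-sphere, which we call a {\it factor} of $E$.
The sides of the factors arise by cutting the sides of $S$ along disks, so each factor is a spatial surface.
We have $g(S)=\sum_R g(S_R)$.

\begin{Def}
A spatial surface $S$ is {\it prime} if $g(S)>0$ and no decomposing sphere has two factors of positive genus.
Suppose that every factor of a decomposing system for $S$ is prime or a sphere.
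Then the formal unordered sum $P_1+\cdots+P_n$ of the isotopy classes of the prime factors is a {\it prime decomposition} of $S$.
\end{Def}

\begin{rmk}\label{RMK:basic}
(1) A decomposing system for a factor can be moved off the capping balls.
Hence, if we choose a prime decomposition of each factor of $E$, their sum is a prime decomposition of $S$.
In particular, prime decompositions exist, by induction on $g(S)$.
\par
(2) If all factors but one are spheres, the remaining one is isotopic to $S$.
Hence a spatial surface having a prime decomposition with one term is prime, and it has no other prime decomposition.
\end{rmk}

The isotopy classes of connected spatial surfaces form a commutative monoid under the connected sum $\cs$ of oriented pairs $(S^3,S)$.
A spatial surface is connected if and only if its factors are, and then it is their connected sum.
We write $T$ for the unknotted torus, and $aT$ for the formal or connected sum of $a$ copies of it.
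We identify a handlebody-knot, or a non-split handlebody-link, with its oriented boundary.
Its factors are again of this kind, because cutting a handlebody along disks gives handlebodies.

\begin{Def}\label{DEF:exchange}
Let $P$ and $Q$ be primes other than $T$, and let $a,b\ge0$.
Suppose that $P+aT$ and $Q+bT$ are prime decompositions of one spatial surface.
For connected $P$, this means that $Q$ is connected and $P\cs aT\cong Q\cs bT$.
An {\it exchange move} on a formal sum of primes replaces the terms $P+aT$ with $Q+bT$ and keeps all other terms.
It is {\it trivial} if $P\cong Q$, in which case $a=b$.
\end{Def}

The following three theorems are our main results.

\begin{thm}\label{THM:main}
Any two prime decompositions of a spatial surface are related by finitely many exchange moves.
Moreover, for prime decompositions $d$ and $d'$ of connected spatial surfaces $S$ and $S'$, the following are equivalent:
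\begin{enumerate}
\item[(a)] $S\cong S'$.
\item[(b)] $d$ and $d'$ are related by finitely many exchange moves.
\end{enumerate}
\end{thm}

\begin{thm}\label{THM:unique}
If a spatial surface has a prime decomposition in which $T$ does not occur, then it has no other prime decomposition.
In particular, the connected spatial surfaces without a summand $T$ are closed under connected sum and form a free commutative monoid, and so do the handlebody-knots without a summand $T$.
\end{thm}

\begin{thm}\label{THM:low_genus}
Let $S$ and $S'$ be connected spatial surfaces.
\begin{enumerate}
\item If $g(S)\le3$, then $S$ has exactly one prime decomposition.
\item If $g(S)\le4$, then all prime decompositions of $S$ have the same number of terms.
\item Let $P\not\cong T$ be a connected prime that has genus at most 2 or has a $\partial$-irreducible side.
If $P\cs S\cong P\cs S'$, then $S\cong S'$.
\end{enumerate}
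\end{thm}

\begin{rmk}
Theorem~\ref{THM:main} is a presentation of the monoid of connected spatial surfaces.
Suzuki's stable uniqueness follows from it, since an exchange move preserves the stable class of each term other than $T$.
It also shows that, for connected primes $P_i\not\cong T$, the surface $P_1\cs\cdots\cs P_n\cs aT$ has only one prime decomposition if and only if each $P_i\cs aT$ has only one.
\end{rmk}

\section{The proofs of Theorems~\ref{THM:main}, \ref{THM:unique} and \ref{THM:low_genus}}\label{SEC:proof}
We first collect the results on Heegaard splittings that we use.
A {\it compression body} $C$ is obtained from $F\times[0,1]$, where $F$ is a closed orientable surface, by attaching 2-handles to $F\times\{0\}$ and filling all boundary spheres on that side with balls.
We put $\partial_+C=F\times\{1\}$ and $\partial_-C=\partial C\setminus\partial_+C$.
A compression body is irreducible, and $\partial_-C$ is incompressible in it.
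Cutting compression bodies along disks with boundary in $\partial_+$, or gluing them along disks in $\partial_+$, gives compression bodies.
\par
A {\it Heegaard surface} of a compact connected orientable 3-manifold $M$ is a connected surface $S$ dividing $M$ into two compression bodies with $\partial_+=S$.
A {\it bubble} is a ball in $\Int M$ meeting $S$ in an unknotted once-punctured torus.
We call $S$ {\it stabilized} if it has a bubble.
Replacing the punctured torus with a disk then gives a Heegaard surface, of which $S$ is a {\it stabilization}.
Up to isotopy, a stabilization does not depend on where the bubble is inserted.

\begin{thm}[Waldhausen~\cite{waldhausen}, Scharlemann--Thompson~\cite{ST}]\label{THM:standard}\
\begin{enumerate}
\item A Heegaard surface of $S^3$ of genus $g$ is isotopic to $gT$.
\item Let $C$ be a connected compression body.
A Heegaard surface of $C$ with $\partial_+C$ on one side and all of $\partial_-C$ on the other is obtained from a parallel copy of $\partial_+C$ by zero or more stabilizations.
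\end{enumerate}
\end{thm}

Statement (2) is the usual consequence of (1) and the product case~\cite{ST}, obtained by cutting $C$ along disks that meet the Heegaard surface in one circle~\cite{CG}.
\par
Let $S$ be a Heegaard surface of $M$, and let $E$ be an essential sphere system in $M$ or a single compressing disk for $\partial M$.
No component of $E$ can miss $S$.
We call $E$ {\it aligned} with $S$ if each component meets $S$ transversally in one circle, essential in $S$.
When $E$ is a disk, we also require that the annulus between this circle and $\partial M$ be vertical.
This means that its compression body $C$ can be written as $\partial_-C\times[0,1]$ with 1-handles attached, so that the annulus is a product missing the 1-handles.
\par
A sphere meeting $S$ in one inessential circle bounds a ball, because both compression bodies are irreducible.
So an essential sphere system is aligned as soon as each sphere meets $S$ transversally in one circle.

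\begin{thm}[{Scharlemann~\cite{scharlemann}, Freedman--Scharlemann~\cite[Theorem~1.6]{FS}}]\label{THM:haken}
Let $M$, $S$ and $E$ be as above.
\begin{enumerate}
\item $E$ can be properly isotoped to be aligned with $S$.
\item Any two aligned positions of $E$ are joined by a finite sequence of aligned positions of $E$, in which each step is one of the following:
\begin{enumerate}
\item[(i)] an isotopy through aligned positions;
\item[(ii)] an eyeglass twist;
\item[(iii)] a bubble move, which tubes a component of $E$, along an arc in $S$ with interior disjoint from $E$, to the boundary of a bubble disjoint from $E$.
\end{enumerate}
\end{enumerate}
\end{thm}

All we need to know about an eyeglass twist is that it replaces $E$ by its image under an orientation-preserving diffeomorphism of $M$ that preserves both compression bodies and is the identity near $\partial M$.

\begin{Def}
A {\it core} of a spatial surface $S$ is a compact $\partial$-irreducible 3-manifold $X\subset S^3\setminus S$, possibly empty, such that $\cl(U\setminus X)$ is a compression body with $\partial_+=\partial U$ for every side $U$ of $S$.
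We call $M=\cl(S^3\setminus X)$ a {\it hull} of $S$.
\end{Def}

Bonahon~\cite[Theorem~2.1]{bonahon} proved that a compact orientable irreducible 3-manifold $U$ contains a compression body with $\partial_+=\partial U$ and with $\partial$-irreducible complement, and that it is unique up to isotopy.
Hence $S$ has a core, and any two cores are related by an isotopy of $S^3$ fixing $S$.
This is where we use that $S$ is non-split.
Each component of a hull contains exactly one component of $S$, as a Heegaard surface.
We apply Theorem~\ref{THM:haken} to a hull one component at a time.

\begin{lemma}\label{LEM:core}
Let $X$ be a core of $S$ with hull $M$, and let $E$ be a decomposing system for $S$.
\begin{enumerate}
\item An isotopy of $S^3$ fixing $S$ moves $E$ into $\Int M$.
\item If $E\subset\Int M$, then $X\cap R$ is a core of $S_R$ for every region $R$.
Thus $M_E$ is the disjoint union of hulls of the factors.
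\end{enumerate}
\end{lemma}

\begin{proof}
Choose a core of each factor that misses the capping balls.
The union $X'$ of these cores lies in $S^3\setminus E$.
Its complement in each side of $S$ is obtained by gluing compression bodies along disks in $\partial_+$, so $X'$ is a core of $S$.
An isotopy carrying $X'$ to $X$ proves (1).
In (2), the system $E$ cuts the compression bodies of $M$ along disks with boundary in $\partial_+$, and the pieces are compression bodies.
\end{proof}

\subsection{The proofs of Theorems~\ref{THM:main} and \ref{THM:unique}}
We call a spatial surface {\it primary} if its hull is irreducible.

\begin{lemma}\label{LEM:primary}\
\begin{enumerate}
\item Every prime is primary, and $T$ is the only prime with empty core.
\item Two prime decompositions of a primary surface are equal or differ by one exchange move.
\end{enumerate}
\end{lemma}

\begin{proof}
We show (1).
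If a hull of $S$ contains an essential sphere, we align it by Theorem~\ref{THM:haken}~(1).
It becomes a decomposing sphere whose circle is essential in $S$.
Both factors then have positive genus, so $S$ is not prime.
A surface has empty core if and only if it is a Heegaard surface of $S^3$, so the second claim follows from Theorem~\ref{THM:standard}~(1).
\par
We show (2).
Let $S$ be primary, with core $X$ and hull $M$.
Let $E$ give a prime decomposition of $S$.
By Lemma~\ref{LEM:core}~(1), we may assume that $E\subset\Int M$.
Each sphere of $E$ bounds a ball in $M$, so $X$ lies in a single region.
By Lemma~\ref{LEM:core}~(2) and (1) above, the decomposition is $g(S)T$ if $X$ is empty.
Otherwise it has the form $P+aT$ with $P\not\cong T$.
The claim now follows from Definition~\ref{DEF:exchange}.
\end{proof}

Fix a spatial surface $S$ and a hull $M$.
Let $E$ be a complete sphere system in $M$ that is also a decomposing system for $S$.
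All factors of $E$ are primary by Lemma~\ref{LEM:core}~(2).
Choose a prime decomposition of each factor, and let $d(E)$ be the class of their sum modulo exchange moves.
By Lemma~\ref{LEM:primary}~(2), $d(E)$ does not depend on these choices.

\begin{lemma}\label{LEM:invariance}
Let $E$ and $E'$ be complete decomposing systems in $M$.
Then $d(E)=d(E')$ in each of the following cases:
\begin{enumerate}
\item $E\subset E'$.
\item $E$ and $E'$ are essential and isotopic in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show (1).
Let $R$ be a region of $E$.
The spheres of $E'$ in $\Int R$ form a decomposing system for $S_R$, whose factors are the $S_{R'}$ for the regions $R'\subset R$ of $E'$.
By Remark~\ref{RMK:basic}~(1), a sum of prime decompositions of these $S_{R'}$ is a prime decomposition of $S_R$.
Summing over $R$ gives $d(E)=d(E')$.
\par
We show (2).
Both systems are aligned, so it suffices to treat one step of Theorem~\ref{THM:haken}~(2).
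All intermediate systems are isotopic to $E$, and hence complete.
In cases (i) and (ii), an orientation-preserving diffeomorphism of $S^3$ preserves the oriented surface $S$ and carries $E$ to $E'$.
So the factors do not change.
In case (iii), a sphere $\sigma$ of $E$ is replaced by its tube sum $\sigma'$ with the boundary of a bubble.
We push $\sigma'$ slightly off $\sigma$ toward the bubble, through decomposing spheres.
Then $E\cup\sigma'$ is a complete decomposing system containing both $E$ and $E'$, and (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $E$ be any complete essential sphere system in $M$.
By Theorem~\ref{THM:haken}~(1), it is isotopic to a decomposing system $\widehat E$.
By Lemma~\ref{LEM:invariance}~(2), the class $\widehat d(E)=d(\widehat E)$ depends only on the isotopy class of $E$.
If $E\subset E'$ is an elementary move, an isotopy that aligns $E'$ also aligns $E$.
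So $\widehat d(E)=\widehat d(E')$ by Lemma~\ref{LEM:invariance}~(1).
Theorem~\ref{THM:spheres} now shows that $\widehat d$ is constant.
\par
Let $d$ be a prime decomposition of $S$, given by a decomposing system $E$.
By Lemma~\ref{LEM:core}~(1), we may assume that $E\subset\Int M$.
Its factors are primes and spheres, so they are primary, and $E$ is complete by Lemma~\ref{LEM:core}~(2).
By Lemmas~\ref{LEM:complete}~(3) and \ref{LEM:invariance}~(1), the class of $d$ is
\[
d(E)=d(E^*)=\widehat d(E^*).
\]
This class does not depend on $d$.
We have proved the first statement, and that (a) implies (b).
\par
Conversely, an exchange move on a formal sum of connected primes does not change their connected sum.
Hence (b) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:unique}]
By Remark~\ref{RMK:basic}~(2), an exchange move with $a=0$ or $b=0$ is trivial.
So no non-trivial exchange move applies to a formal sum without $T$, and the first statement follows from Theorem~\ref{THM:main}.
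In particular, a connected sum of primes other than $T$ determines these primes and has no summand $T$.
This gives the second statement.
\end{proof}

\subsection{The proof of Theorem~\ref{THM:low_genus}}
The first lemma is due to Tsukui~\cite{tsukui1975} in genus 2.
We include a short proof.

\begin{lemma}\label{LEM:genus_two}
A connected prime $P\not\cong T$ of genus at most 2 has a $\partial$-irreducible side.
\end{lemma}

\begin{proof}
Let $X$ be a core of $P$ with hull $M$.
By Lemma~\ref{LEM:primary}~(1), $X$ is non-empty and $M$ is irreducible.
Suppose that $P$ compresses to both sides.
Then $\partial X$ consists of tori.
Since $S^3$ is simply connected, $\partial X$ has a compressing disk in $X$ or in $M$, and it must lie in $M$.
Hence $M$ is a solid torus.
As $P$ is prime, Theorem~\ref{THM:standard}~(2) shows that $P$ is parallel to $\partial M$.
Then one side of $P$ is diffeomorphic to $X$, a contradiction.
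\end{proof}

\begin{lemma}\label{LEM:rigid}
Every exchange move involving a connected prime $P$ with a $\partial$-irreducible side is trivial.
\end{lemma}

\begin{proof}
Suppose that $P\cs aT\cong Q\cs bT$ with $Q$ prime.
Inserting bubbles in a hull does not change the core.
So, after an isotopy, $P$ and $Q$ have the same core $X$, and a component of $X$ is on the positive side of $P$ if and only if it is on the positive side of $Q$.
\par
Let $W$ be a $\partial$-irreducible side of $P$.
The hull $M$ meets $W$ in a collar of $P$.
Thus $M$ is a compression body with $\partial_+M=\partial(X\cap W)$ parallel to $P$, and $\partial_-M$ lies on the other side of $P$.
Therefore the Heegaard surface $Q$ of $M$ has $\partial_+M$ on one side and $\partial_-M$ on the other.
By Theorem~\ref{THM:standard}~(2), $Q\cong P\cs kT$ for some $k\ge0$, including orientations.
Since $Q$ is prime, $k=0$.
\end{proof}

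\begin{proof}[Proof of Theorem~\ref{THM:low_genus}]
Consider a non-trivial exchange move from $P+aT$ to $Q+bT$, applied to a prime decomposition of $S$.
We have $a,b\ge1$ by Remark~\ref{RMK:basic}~(2), and $g(P),g(Q)\ge3$ by Lemmas~\ref{LEM:genus_two} and \ref{LEM:rigid}.
Moreover,
\[
g(P)+a=g(Q)+b\le g(S).
\]
This is impossible if $g(S)\le3$, and it forces $a=b=1$ if $g(S)=4$.
So (1) and (2) follow from Theorem~\ref{THM:main}.
\par
For (3), let $d$ and $d'$ be prime decompositions of $S$ and $S'$.
Then $P+d$ and $P+d'$ are related by a sequence of non-trivial exchange moves.
By the two lemmas, none of them involves $P$.
The same moves therefore relate $d$ and $d'$, and $S\cong S'$.
\end{proof}

\section{A handlebody-knot with two prime decompositions}\label{SEC:examples}
In this section we prove that the bounds in Theorem~\ref{THM:low_genus}~(1) and (2) cannot be improved.
Adding copies of $T$ to the examples gives examples in all higher genera.

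\begin{thm}\label{THM:genus_four}
There are prime handlebody-knots $H_1\not\cong H_2$ of genus 3 such that $H_1\cs T\cong H_2\cs T$.
\end{thm}

\begin{thm}\label{THM:length}
For every $m\ge3$, there are prime handlebody-knots $H_1$ of genus $m$ and $H_2$ of genus $2m-2$ such that $H_1\cs(m-1)T\cong H_2\cs T$.
\end{thm}

We use the following well-known lemma twice.

\begin{lemma}\label{LEM:one_handle}
Let $Y$ be a compact orientable irreducible 3-manifold, and let $F\subset\partial Y$ be a connected incompressible subsurface of positive genus.
Attach an orientable 1-handle with cocore $D$ to $\Int F$, and let $Y'$ and $F'$ be the resulting manifold and subsurface.
Then every proper disk $\Delta\subset Y'$ with $\partial\Delta\subset F'$ can be isotoped off $D$, keeping its boundary in $F'$.
If $\partial\Delta$ does not separate $F'$, then $\Delta$ is isotopic to $D$.
\end{lemma}

\begin{proof}
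Put $\partial\Delta$ and $\partial D$ in minimal position in $F'$, and remove the circles of $\Delta\cap D$ by irreducibility.
Cutting along $D$ gives $Y$, with two copies $D^+,D^-\subset F$ of $D$.
\par
Suppose that $\Delta\cap D\ne\emptyset$.
Then $\partial\Delta$ is cut into essential arcs of $F\setminus\Int(D^+\cup D^-)$, with equally many endpoints on $\partial D^+$ and on $\partial D^-$.
An outermost subdisk of $\Delta$ gives such an arc $w$ with both ends on, say, $\partial D^+$.
The union of $w$ and an arc in $D^+$ bounds a disk in $Y$, and hence in $F$.
So $w$ cuts off a disk from $F\setminus\Int D^+$.
This disk contains $D^-$, because $w$ is essential.
An arc with both ends on $\partial D^-$ would lie in this disk and be inessential.
Thus every arc starting on $\partial D^-$ ends on $\partial D^+$.
Counting also the ends of $w$, we find more endpoints on $\partial D^+$ than on $\partial D^-$, a contradiction.
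\par
Hence $\Delta\cap D=\emptyset$, and $\partial\Delta$ bounds a disk in $F$.
If $\partial\Delta$ does not separate $F'$, this disk contains exactly one of $D^\pm$.
Then $\Delta$ is parallel to $D$ by irreducibility.
\end{proof}

Let $J$ be a handlebody-knot of positive genus whose exterior $N=\cl(S^3\setminus J)$ is $\partial$-irreducible.
By Myers~\cite[Theorem~1.1]{myers}, every compact connected orientable 3-manifold with non-empty boundary and no boundary spheres contains a proper arc with $\partial$-irreducible exterior.
Fix such an arc $\alpha\subset J$, and put
\[
X=\cl(J\setminus\nu(\alpha)),\qquad M=\cl(S^3\setminus X)=N\cup\nu(\alpha).
\]
Thus $M$ is $N$ with one 1-handle attached.
Let $D$ be the cocore of this handle.
\par
A {\it tunnel graph} is a graph $\tau\subset N$ meeting $\partial N$ exactly in its univalent vertices, such that every component of $\tau$ meets $\partial N$ and
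$A(\tau)=\cl(N\setminus\nu(\partial N\cup\tau))$
is a handlebody.
Then $\partial A(\tau)$ is a Heegaard surface of $N$.
We always place $\tau$ away from $\nu(\alpha)$, and we put
\[
H(\tau)=\cl(M\setminus\nu(\partial M\cup\tau)).
\]
This is $A(\tau)$ with a 1-handle attached along $\alpha$, so it is a handlebody-knot whose genus is larger by one.
Its boundary is a Heegaard surface of $M$, and $X$ is a core of it.

\begin{prop}\label{PROP:tunnel}
Let $\tau$ and $\tau'$ be tunnel graphs.
\begin{enumerate}
\item If $\tau$ is a union of components of $\tau'$, then $H(\tau')\cong H(\tau)\cs kT$ for some $k\ge0$.
\item If $\partial A(\tau)$ is not stabilized in $N$, then $H(\tau)$ is prime.
\item If $\partial A(\tau)$ is not stabilized in $N$ and $H(\tau)\cong H(\tau')$, then the pairs $(N,A(\tau))$ and $(N,A(\tau'))$ are diffeomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take nested regular neighborhoods.
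Then $\partial H(\tau')$ is a Heegaard surface of the handlebody $H(\tau)$, and Theorem~\ref{THM:standard}~(2) applies.
\par
Now assume that $\partial A(\tau)$ is not stabilized.
Put $H=H(\tau)$ and $S=\partial H$.
Let $D'$ be a disk that is properly isotopic to $D$ and aligned with $S$.
Take a thin product neighborhood $D'\times[-2,2]$ in which $S$ is a product, and define the pair
\[
r(D')=\bigl(M\setminus(D'\times(-1,1)),\ H\setminus(D'\times(-2,2))\bigr).
\]
The disk $D$ itself is aligned, and $r(D)$ is diffeomorphic to $(N,A(\tau))$.
We claim that
\begin{equation}\label{EQ:reduction}
\text{$r(D')$ is diffeomorphic to $(N,A(\tau))$, and every bubble of $S$ meets $D'$.}
\end{equation}
The first half implies the second, because a bubble disjoint from $D'$ survives in $r(D')$.
Join $D$ to $D'$ by a sequence as in Theorem~\ref{THM:haken}~(2).
If \eqref{EQ:reduction} holds for one disk of the sequence, the next step cannot be a bubble move.
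Steps (i) and (ii) are realized by diffeomorphisms of $(M,H)$, so they preserve \eqref{EQ:reduction}.
This proves the claim by induction.
\par
We show (2).
Since $M$ is irreducible and $X$ is non-empty, a prime decomposition of $S$ has the form $P+aT$, as in the proof of Lemma~\ref{LEM:primary}~(2).
Suppose that $a>0$.
By Lemma~\ref{LEM:core}, $S$ has a bubble in $M$, so it is a stabilization of a Heegaard surface $S_0$ of $M$.
Align $D$ with $S_0$ by Theorem~\ref{THM:haken}~(1), and then stabilize $S_0$ away from the disk.
The disk stays aligned, and the new surface is isotopic to $S$ in $M$.
This contradicts \eqref{EQ:reduction}.
\par
We show (3).
Let $f$ be a diffeomorphism of $S^3$ with $f(H(\tau'))=H$.
By the uniqueness of cores, we may assume that $f(M)=M$.
Then $f(D)$ is aligned with $S$, and its boundary does not separate $\partial M$.
By Lemma~\ref{LEM:one_handle}, $f(D)$ is isotopic to $D$.
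The map $f$ identifies $(N,A(\tau'))$ with $r(f(D))$, so (3) follows from \eqref{EQ:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:genus_four}]
Let $J$ be a regular neighborhood of the $(5,7)$-torus knot.
Then $N$ is Seifert fibered over a disk with two exceptional fibers $f_1$ and $f_2$.
Their exterior in $N$ is $Z\times S^1$, where $Z$ is a pair of pants.
Choose disjoint arcs $a_1,a_2\subset Z$ such that $a_i\times\{1\}$ joins $\partial N$ to $\partial\nu(f_i)$.
Let $\tau_i$ be the union of $f_i$ and this arc, extended radially to $f_i$.
\par
The annulus $a_i\times S^1$ meets $A(\tau_i)$ in a disk.
Cutting along it leaves a Seifert fibered space over a disk with one exceptional fiber, which is a solid torus.
Likewise, cutting $A(\tau_1\cup\tau_2)$ along two disks leaves a solid torus.
So $\tau_1$, $\tau_2$ and $\tau_1\cup\tau_2$ are tunnel graphs, and their handlebodies have genera 2, 2 and 3.
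\par
Neither $\partial A(\tau_i)$ is stabilized, since $N$ is not a solid torus.
These are the two vertical Heegaard surfaces of $N$.
Boileau, Rost and Zieschang~\cite{BRZ} proved that, for the $(p,q)$-torus knot, no homeomorphism of the exterior carries one of them to the other if $p\not\equiv\pm1\pmod q$ and $q\not\equiv\pm1\pmod p$.
This holds for $(5,7)$.
By Proposition~\ref{PROP:tunnel}, the handlebody-knots $H_i=H(\tau_i)$ are prime and distinct, and
$H_1\cs T\cong H(\tau_1\cup\tau_2)\cong H_2\cs T$.
\end{proof}

For Theorem~\ref{THM:length}, we use the curve graph $\mathcal C(Z)$ of a surface $Z$.
Its vertices are the isotopy classes of essential non-peripheral simple closed curves, and its edges join disjoint curves.
A {\it meridian} of a compression body is an essential curve in $\partial_+$ that bounds a disk.
The {\it distance} of a Heegaard surface $\Sigma$ is the least distance in $\mathcal C(\Sigma)$ between meridians of its two compression bodies.
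\par
Let $V$ be a handlebody, and let $Z\subset\partial V$ be a subsurface of genus at least 2 bounded by one essential curve.
Let $\gamma$ be a curve that cannot be isotoped off $Z$, placed in minimal position with $\partial Z$.
Its {\it projection} $\pi(\gamma)\subset\mathcal C(Z)$ is $\{\gamma\}$ if $\gamma\subset Z$.
Otherwise it consists of the non-peripheral boundary curves of $\nu(a\cup\partial Z)$, for all arcs $a$ of $\gamma\cap Z$.
If two such curves meet at most once, the union of their projections has universally bounded diameter, because its members have bounded intersection numbers.
We need two published results.
\begin{itemize}
\item (Minsky--Moriah--Schleimer~\cite{MMS})
For all $g\ge2$ and $n$, there is a knot in $S^3$ whose exterior has a Heegaard surface of genus $g$ and distance greater than $n$.
\item (Masur--Schleimer~\cite{MS}, the classification of compressible holes)
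Suppose that $Z$ contains a meridian of $V$, that no meridian of $V$ can be isotoped off $Z$, and that no two meridians contained in $Z$ fill $Z$.
Then the union of the projections of all meridians of $V$ has diameter bounded by a constant depending at most on the genus of $V$.
\end{itemize}
The surface $\partial A(\rho)$ in the next proof is known as a boundary stabilization.
The fact that it is not stabilized when the distance is large goes back to Johnson~\cite{johnson} and to Zou, Guo and Qiu~\cite{ZGQ}.
The idea of deducing it from~\cite{MS} is due to the latter authors.

\begin{proof}[Proof of Theorem~\ref{THM:length}]
Put $h=m-2\ge1$.
Take a knot $K$ whose exterior has a Heegaard splitting $A\cup_\Sigma B_0$ of genus $h+1$ and distance greater than $n$, where $A$ is the handlebody.
The number $n\ge2$ will be chosen at the end.
Let $\Delta\subset B_0$ be a non-separating disk with boundary in $\Sigma$, and let $B$ be a regular neighborhood of $\Sigma\cup\Delta$ in $B_0$.
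Then $N=A\cup_\Sigma B$ is the exterior of a handlebody-knot $J$ of genus $h$, obtained by cutting the handlebody $B_0\cup\nu(K)$ along $\Delta$.
\par
Every meridian of $B$ is a meridian of $B_0$, so $\Sigma$ has distance greater than $n$ in $N$.
In particular, it is not stabilized.
An aligned compressing disk for $\partial N$ would give disjoint meridians of $A$ and $B$.
Hence $N$ is $\partial$-irreducible by Theorem~\ref{THM:haken}~(1).
\par
Put $F=\partial N$, and write $B$ as $F\times[0,1]$ with one 1-handle, whose cocore is $\Delta$.
Let $\tau$ be the central arc of this handle, extended vertically to $F$.
Let $\beta$ be a vertical arc of $F\times[0,1]$ missing the handle.
Let $\rho$ be the union of a spine of $A$ and the arc $\beta$, extended to the spine.
We write $F^\circ$ and $\Sigma^\circ$ for the surfaces with an open disk around the end of $\beta$ removed.
Then, up to diffeomorphism,
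\[
A(\tau)=A,\qquad
A(\rho)=(F^\circ\times[0,1])\cup(\text{1-handle}),\qquad
A(\tau\cup\rho)=\Sigma^\circ\times[0,1].
\]
These are handlebodies of genera $h+1$, $2h+1$ and $2h+2$.
Put $H_1=H(\tau)$ and $H_2=H(\rho)$.
Their genera are $m$ and $2m-2$, and Proposition~\ref{PROP:tunnel}~(1) gives
\[
H_1\cs(m-1)T\cong H(\tau\cup\rho)\cong H_2\cs T.
\]
Since $\partial A(\tau)$ is isotopic to $\Sigma$, Proposition~\ref{PROP:tunnel}~(2) shows that $H_1$ is prime.
It remains to show that $\partial A(\rho)$ is not stabilized when $n$ is large.
\par
Put $V=A(\rho)$ and $C=\cl(N\setminus V)$.
A disk $D_0\subset C$ transverse to $\beta$ separates $C$ into $A$ and a collar of $F$.
Its boundary separates $\partial V$ into $\Sigma^\circ$ and $F^\circ$.
We take projections to $Z=\Sigma^\circ$.
Since $F^\circ$ is $\pi_1$-injective in $V$, no meridian of $V$ can be isotoped off $Z$.
The meridian $\partial\Delta$ lies in $Z$.
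By Lemma~\ref{LEM:one_handle} with $Y=F^\circ\times[0,1]$, every meridian in $Z$ can be isotoped off $\partial\Delta$, so no two of them fill $Z$.
By the theorem of Masur and Schleimer, the projection of every meridian of $V$ lies within bounded distance of $\partial\Delta$.
\par
Suppose that $\partial V$ is stabilized.
Then there are disks $D_V\subset V$ and $D_C\subset C$ whose boundaries meet transversally in one point.
Both boundaries are non-separating.
Put $\partial D_C$ in minimal position with $\partial D_0$, and remove the circles of $D_C\cap D_0$.
If $D_C$ misses $D_0$, it lies in $A$, and its boundary is a meridian of $A$.
Otherwise, an outermost subdisk of $D_C$ meets $\partial V$ in an essential arc of $\Sigma^\circ$ or $F^\circ$.
This arc closes up across $D_0$ to an essential curve in $\Sigma$ or $F$ that bounds a disk in $A$ or in the collar, respectively.
The second case is impossible.
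So $\pi(\partial D_C)$ always contains a curve that is a meridian of $A$.
\par
Since $\partial D_C$ and $\partial D_V$ have intersection number one, this meridian is within bounded distance of $\pi(\partial D_V)$, and hence of $\partial\Delta$, in $\mathcal C(\Sigma^\circ)$.
Filling in the single hole gives a map $\mathcal C(\Sigma^\circ)\to\mathcal C(\Sigma)$ that does not increase distances.
Therefore the distance of $\Sigma$ is bounded by a constant depending only on $h$.
We choose $n$ larger than this constant.
Then $\partial A(\rho)$ is not stabilized, and $H_2$ is prime by Proposition~\ref{PROP:tunnel}~(2).
\end{proof}

\end{document}
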